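\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\eps}{\varepsilon}

\title[Order above the Curie temperature]{An oscillating field can order an Ising ferromagnet above its Curie temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Glauber dynamics for ferromagnetic Ising models in a spatially uniform
external field that oscillates in time. Above the Curie temperature, no static
field can produce phase coexistence. We show that an oscillating field can. For
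every $d\geq 2$ we construct periodic couplings on $\Z^d$, of finite range for
$d=2$ and nearest neighbour for $d\geq 3$, for which a sinusoidal field makes the
dynamics remember its initial condition forever, at a temperature that is an
arbitrarily large multiple of the Curie temperature. One corollary is a
dynamically ordered phase above the Curie temperature, which persists when the
field has a small non-zero mean. Another corollary is that the average of two
ergodic Glauber generators, which differ only in the sign of the field, need not
be ergodic.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic Ising model goes back to Glauber \cite{G63}, who already examined
its response to a time-dependent magnetic field. When the field oscillates, the
system is kept out of equilibrium, and it can have a \emph{dynamic phase
transition}: at high frequency, the magnetisation averaged over a period need not
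vanish even though the field has mean zero. This was found in mean field theory by
Tom\'e and de Oliveira \cite{TO90} and has been studied extensively by simulation,
see \cite{SRN98} and the review \cite{CA99}. In these works, dynamic order occurs
below the Curie temperature $T_c$ of the undriven model. Heuristically, the field
only disturbs an order which the couplings are already able to sustain.

For static fields this heuristic is a theorem. Ding, Song and Sun \cite{DSS23}
proved that boundary conditions have their largest influence at zero field, so
that above $T_c$ the Gibbs measure is unique and Glauber dynamics is ergodic,
whatever the field. It is natural to ask whether the same holds for fields that
depend on time. To our knowledge, the answer was known only under Dobrushin-type
conditions, which do not reach $T_c$. In this paper we show that the answer is
negative, already for a spatially uniform sinusoidal field, and that no multiple of
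$T_c$ guarantees ergodicity. We begin with the definitions.

Let $J=(J_{xy})_{x,y\in\Z^d}$ be symmetric non-negative couplings of finite range,
with $J_{xx}=0$. We call $J$ \emph{periodic} if it is invariant under translations
by $L\Z^d$ for some $L$. The Curie temperature $T_c(J)$ is the supremum of the
temperatures at which the plus state at zero field has non-zero magnetisation at
some site (see \cite{FV17} for background). Given a temperature $T$ and a field
$h:\R\to\R$, the heat-bath Glauber dynamics flips the spin at $x$ at time $t$ with
rate
\begin{equation}\label{eq:rate}
c_x(\sigma,t)=\Big(1+\exp\Big\{\frac{2}{T}\,\sigma_x\Big(\sum_y J_{xy}\sigma_y+h(t)\Big)\Big\}\Big)^{-1}.
\end{equation}
We consider fields of the form
\begin{equation}\label{eq:field}
h(t)=h_0+H\,w(\omega t+\theta).
\end{equation}
Here the \emph{waveform} $w:\R\to[-1,1]$ is measurable and satisfies
$w(s+\pi)=-w(s)$. Writing $W$ for the value of $w$ at a uniform point of
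$[0,2\pi]$, we also assume that
\begin{equation}\label{eq:wave}
p:=\P(W>1/2)>0 \qquad\mbox{and}\qquad \P(W=1/2)=0.
\end{equation}
The main examples are $w=\cos$ and the square wave $w=\operatorname{sign}\cos$. We
allow $\omega=\infty$, by which we mean the time-homogeneous dynamics whose rates
are the averages of \eqref{eq:rate} over a period. Let $\E^{+}$ and $\E^-$ denote
expectation for the dynamics started at time $0$ from all plus and all minus.
Our main result is the following.

\begin{theorem}\label{T:main}
Let $d\geq 2$, let $\alpha>0$ and let $w$ be a waveform. There exist periodic
couplings $J$ of finite range on $\Z^d$, positive on all nearest neighbour edges and
supported on these edges if $d\geq 3$, such that
\[
0<T_c(J)<\alpha
\]
and the following holds. There are a site $o$, constants $H_*,\omega_*<\infty$ and a
neighbourhood $U$ of $(1,0,H_*)$ such that for all $(T,h_0,H)\in U$,
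$\omega\in[\omega_*,\infty]$ and $\theta\in\R$,
\begin{equation}\label{eq:main}
\E^+[\sigma_o(t)]\geq \frac12 \qquad\mbox{and}\qquad \E^-[\sigma_o(t)]\leq -\frac12
\qquad\mbox{for all } t\geq 0.
\end{equation}
\end{theorem}

\noindent
The proof shows that the driven ferromagnet emulates a noisy majority automaton, to
which the stability theorem of Toom \cite{T80} applies. Toom's automaton has been
emulated before by periodically driven systems in contact with a heat bath, by
Machado, Zhuang, Yao and Zaletel \cite{MZYZ23}, who vary the interactions in time.
Here the interactions are static, symmetric and ferromagnetic, a single scalar
$h(t)$ is varied, and the interaction between different cells of the automaton is
as weak as we please. Two ingredients of the construction have well known
precedents. A uniform alternating field is used to send signals in one direction
along asymmetric magnetic structures in experiments on magnetic logic
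\cite{A05, L13}, and the amplification of a small bias by iterated majorities is due
to von Neumann \cite{vN56}.

\begin{remark}\label{R:hom}
The couplings in Theorem \ref{T:main} are far from constant, and the amplitude $H_*$
is large. We do not settle whether the model with constant nearest neighbour
couplings is ergodic in every time-dependent field for all $T>T_c$. The theorem shows
that a proof of this cannot use only ferromagnetism and the condition $T>T_c$.
\end{remark}

\begin{remark}
It is tempting to think that it suffices to tile $\Z^d$ by boxes such that the total
coupling between each box and its complement is small. This is enough for static
fields, by Dobrushin's criterion applied to boxes. However, in our example this total
coupling is less than $\alpha$. The reason is that a weak bond can be read many times
when the system is driven.
\end{remark}

The first corollary of Theorem \ref{T:main} concerns the dynamic phase transition. A
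\emph{periodic state} is a family of probability measures $(\nu_t)_{t\in\R}$ which is
transported by the dynamics and has the period $2\pi/\omega$ of the field. Its
\emph{dynamic order parameter} is
\[
Q(\nu):=\frac{\omega}{2\pi}\int_0^{2\pi/\omega}\frac1{L^d}\sum_{x\in\{1,\ldots,L\}^d}\nu_t(\sigma_x)\,dt .
\]

\begin{corollary}\label{C:dpt}
In the setting of Theorem \ref{T:main} with $\omega<\infty$, there are two
$L\Z^d$-invariant periodic states $\nu^+$ and $\nu^-$ with $Q(\nu^+)>Q(\nu^-)$. If
$h_0=0$, then $Q(\nu^+)=-Q(\nu^-)>0$.
\end{corollary}

\noindent
Note that coexistence holds for an interval of values of the mean field $h_0$, whereas
in equilibrium it requires $h_0=0$ by the Lee--Yang theorem \cite[Section 3.7]{FV17}.
Bennett and Grinstein \cite{BG85} pointed out that such robustness is a feature of
Toom's automaton.

The second corollary concerns competing dynamics, in which each update is performed at
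a randomly chosen value of a parameter (see \cite{MD99} for an overview). Let
$\mathcal L_h$ be the generator of Glauber dynamics at temperature $1$ in the constant
field $h$. A generator is called ergodic if the process converges in law to the same
limit from every initial configuration.

\begin{corollary}\label{C:convex}
For every $d\geq 2$, there exist periodic couplings of finite range on $\Z^d$ and $H>0$
such that $\mathcal L_h$ is ergodic for every $h\in\R$, but
$\frac12(\mathcal L_{H}+\mathcal L_{-H})$ is not.
\end{corollary}

\section{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first explain the idea. Consider three spins joined in a line by two strong bonds,
the first weaker than the second. In a large oscillating field, the triple is
reversed by flipping the end with the weaker bond, after which the domain wall
travels to the other end. This is so for both directions of reversal, which detailed
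balance would forbid in a static field. The reversal rate therefore depends on the
field at one end of the triple and not on the field at the other end. Joining triples
end to end, we obtain interactions which act in one direction only. With these we
build a finite amplifier, which averages an arbitrarily weak input over time and
returns its sign. We then put an amplifier in each box of a tiling of $\Z^d$, and let it
read three other boxes through weak bonds. In equilibrium, a box can do no better than
act as one spin with weak couplings. Under the driven dynamics, it computes a majority.

We now make this precise. A \emph{network} consists of a finite set $I$, weights
$a_{ij}\geq 0$ with $a_{ii}=0$, speeds $\kappa_i>0$, and input fields $f_i(\tau)$,
which are piecewise constant in the time $\tau$ with finitely many jumps. We say that
there is an edge from $i$ to $j$ if $a_{ij}>0$. The associated Markov chain
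$\zeta(\tau)\in\{\pm1\}^I$ starts from all minus and flips $\zeta_j$ at rate
\begin{equation}\label{eq:network}
\lambda_j(\zeta,\tau):=\kappa_j\exp\Big\{-2\zeta_j\Big(\sum_{i\in I}a_{ij}\zeta_i+f_j(\tau)\Big)\Big\}.
\end{equation}
The weights need not be symmetric. For large $H$, the \emph{realisation} of the network
is the Ising ferromagnet with three sites $r_i,s_i,v_i$ for each $i\in I$, whose only
non-zero couplings are given by
\begin{equation}\label{eq:real}
J_{r_is_i}=2H-\tfrac12\log\kappa_i,\qquad J_{s_iv_i}=\tfrac52H,\qquad J_{v_ir_j}=a_{ij}.
\end{equation}
Set
\[
\gamma_H:=e^{-4H}\,\E[e^{2HW}]\leq e^{-2H},\qquad t_H:=\frac{2}{p\,\gamma_H}.
\]

\begin{lemma}\label{L:real}
Fix a network. Run the Glauber dynamics of its realisation from all minus, with $T=1$,
$h_0=0$ and $\omega=\infty$, with the additional field $f_i(t/t_H)$ at $r_i$ and any
additional constant fields, independent of $H$, at the sites $v_i$. Then as
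$H\to\infty$, the process $(\sigma_{v_i}(t_H\tau))_{i\in I}$ converges in law to
$\zeta(\tau)$ in the Skorokhod topology on bounded time intervals.
\end{lemma}

Next we describe the \emph{amplifier}, a network with parameters $D\in\mathbb N$ and
$\kappa,A>0$. A \emph{gate} is a vertex of speed $1$ with either one or three incoming
edges, all of weight $A$. We call it a copy gate or a majority gate accordingly. The
amplifier consists of the following parts.
\begin{itemize}
\item A \emph{relay} $R$, with speed $\kappa$ and no incoming edges. It is the only
vertex with a non-zero input field.
\item A tree of copy gates, directed away from $R$, which feeds $3^D$ \emph{memory
vertices}. Each of these has speed $1$ and a single incoming edge, of weight $1/2$.
\item A complete ternary tree of majority gates, directed towards its root, whose leaves
are the memory vertices.
\item A tree of copy gates, directed away from that root, which ends in three
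\emph{output} gates $O_1,O_2,O_3$.
\end{itemize}
We choose the trees so that every vertex has at most two outgoing edges. A
\emph{subdivision} of the amplifier is obtained by inserting copy gates into edges; the
last piece of a subdivided edge keeps the original weight.

\begin{lemma}\label{L:amp}
For every $b>0$ there exist $\delta>0$ and $M\in\mathbb N$ with the following property.
For every $\eps>0$ there exist $D$ and $\kappa$ such that, for any subdivision of the
amplifier with input
\begin{equation}\label{eq:input}
f_R=b \ \mbox{ on } [0,M\delta), \qquad f_R=-3b \ \mbox{ on } [M\delta,\infty),
\end{equation}
and for all sufficiently large $A$,
\[
\P\big(\zeta_{O_j}(\tau)=+1 \mbox{ for all } j\leq 3 \mbox{ and } \tau\in[M\delta,(M+1)\delta]\big)>1-\eps .
\]
\end{lemma}

We will also use the following form of Toom's theorem \cite{T80}.
Let $B_1,\ldots,B_m$ be finite non-empty subsets of $\Z^d\times\{-M,\ldots,-1\}$, and suppose that
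the convex cones which they generate in $\R^{d+1}$ have only the origin in common.
Given a random set $\mathcal F\subset\Z^d\times\{0,1,\ldots\}$, let $\xi(z,k)=1$ for $k<0$.
For $k\geq0$, let $\xi(z,k)=1$ if $(z,k)\notin\mathcal F$ and $\xi\equiv1$ on
$(z,k)+B_i$ for some $i$, and let $\xi(z,k)=0$ otherwise. The theorem states that there
is $\eps_0>0$, depending only on the sets $B_i$, such that
\begin{equation}\label{eq:toom}
\P(S\subset\mathcal F)\leq\eps_0^{|S|}\ \mbox{ for all finite } S
\quad\Longrightarrow\quad \sup_{z,k}\P(\xi(z,k)=0)\leq\frac14 .
\end{equation}

We now deduce Theorem \ref{T:main} from these three facts.

\medskip
\noindent\emph{Step 1: choice of the amplifier.} Let $b:=\alpha/8$, and take $\delta$ and
$M$ from Lemma \ref{L:amp}. Let $(u_1,u_2,u_3):=(e_1,e_2,e_3)$ if $d\geq3$, and
$(u_1,u_2,u_3):=(e_1,e_2,-e_1-e_2)$ if $d=2$. Define
\[
B_i:=\{(u_j,-l): j\neq i,\ 1\leq l\leq M\},\qquad i=1,2,3.
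\]
In both cases there are linear forms $\ell_1,\ell_2,\ell_3$ on $\R^d$ with sum zero such
that $\ell_i(u_i)=-2$ and $\ell_i(u_j)=1$ for $j\neq i$. A non-zero point $(z,t)$ of the
cone generated by $B_i$ has $\ell_i(z)>0$, and this cannot hold for all three $i$. Hence
\eqref{eq:toom} applies. Set $\eps:=\eps_0^{M+1}$, and fix $D$ and $\kappa$ as in
Lemma \ref{L:amp}.

\medskip
\noindent\emph{Step 2: the couplings.} We place the realisation of a subdivided amplifier
in a box $V:=\{1,\ldots,L\}^d$. For $d=2$ no subdivision is needed, and we place the sites
arbitrarily in a sufficiently large box.

For $d\geq3$ we work in the cube $\{1,\ldots,L\}^3\times\{1\}^{d-3}$. Place each triple
$(r_i,s_i,v_i)$ on three consecutive sites of a line, with distinct triples far apart, and
with the following four sites at corners of the cube:
\[
r_R=(L,L,L,1,\ldots,1),\qquad v_{O_j}=r_R-(L-1)e_j,\quad j=1,2,3.
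\]
Each $r_i$ has at most three incoming edges and each $v_i$ at most two outgoing edges,
while the four corner sites have none. Therefore, if $L$ is large, we can join $v_i$ to
$r_j$ for every edge $(i,j)$ by lattice paths in the cube, which are disjoint from each
other and from the triples except at their ends. A detour lengthens a path by $2$, so we
may assume that the number of interior sites of each path is a multiple of $3$. Cutting
these sites into consecutive triples turns them into copy gates. This defines a
subdivision, for which all the couplings \eqref{eq:real} are between nearest neighbours.

With the subdivision fixed, choose $A$ as in Lemma \ref{L:amp}. Copy the couplings
\eqref{eq:real} to every box $V_z:=V+Lz$, $z\in\Z^d$. For each $z$ and $j$, join
$r_R+Lz$ to $v_{O_j}+L(z+u_j)$ by a coupling $b$. For $d\geq3$ these two sites differ by
$e_j$, so they are neighbours. Finally, give a coupling $J_0\geq0$ to each nearest
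neighbour edge which has none so far. It remains to choose $J_0$, and the value $H=H_*$ to
be used in \eqref{eq:real}.

\medskip
\noindent\emph{Step 3: a test on one box.} Let $\Delta:=t_{H_*}\delta$. The \emph{test
process} is the Glauber dynamics on $V$, started from all minus and run for time
$(M+1)\Delta$, in which all spins outside $V$ are frozen to minus and an additional field
$4b$ acts at $r_R$ during the first $M\Delta$ units of time. We say that the test
\emph{succeeds} if the spins at $v_{O_1},v_{O_2},v_{O_3}$ are plus throughout the last
$\Delta$ units of time.

Suppose first that $J_0=0$, $(T,h_0,H)=(1,0,H_*)$ and $\omega=\infty$. The unused sites of
$V$ then play no role, the extra field at $r_R$ is \eqref{eq:input} on the time scale
$t_{H_*}$, and the extra field at each $v_{O_j}$ is $-b$. The chain $\zeta$ almost surely
does not jump at a given time. By Lemmas \ref{L:real} and \ref{L:amp}, we can therefore
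fix $H_*$ so large that the test fails with probability strictly less than $\eps$.

This strict inequality is stable. Indeed, the probability of success is obtained by
composing the evolution matrix of the test process over the first $M\Delta$ units of time
with the evolution matrix, over the last $\Delta$ units, of the process killed when one of
the three spins is minus. For $\omega=\infty$ these are matrix exponentials, which are
continuous in $(T,h_0,H,J_0)$. For $\omega<\infty$, the evolution matrix over any
interval of length $2\pi/\omega$ with constant extra fields equals
$\mathrm{Id}+(2\pi/\omega)\bar G+O(\omega^{-2})$, where $\bar G$ is the corresponding
averaged generator. The error is uniform in the parameters and the phase, since all rates
are at most $1$. Hence the probability of success differs from its value at
$\omega=\infty$ by $O(1/\omega)$, uniformly. We can thus fix $J_0>0$ with
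$2dL^{d-1}J_0\leq b$, a neighbourhood $U$ of $(1,0,H_*)$ which is symmetric under
$h_0\mapsto-h_0$, and $\omega_*$, such that
\begin{equation}\label{eq:test}
\P(\mbox{the test fails})<\eps\qquad\mbox{for all } (T,h_0,H)\in U,\ \omega\geq\omega_*,\ \theta\in\R .
\end{equation}

\medskip
\noindent\emph{Step 4: the Curie temperature.} By Griffiths' inequalities, the
magnetisation of the plus state at zero field increases if all the spins in each box are
forced to agree. The result is an Ising model indexed by $z\in\Z^d$, in which the couplings
at each site sum to at most $6b+2dL^{d-1}J_0\leq7b$. By Dobrushin's criterion
\cite[Section 6.5]{FV17}, it has no magnetisation for $T>7b$. Therefore
$T_c(J)\leq7b<\alpha$. Since all nearest neighbour couplings are bounded below and
$d\geq2$, we also have $T_c(J)>0$.

\medskip
\noindent\emph{Step 5: comparison with the automaton.} We use the standard graphical
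construction. Each site has an independent Poisson clock of rate $1$ on $\R$, whose rings
carry independent uniform marks. At a ring, the spin becomes plus if and only if the mark
is below the heat-bath probability of plus (averaged over a period when
$\omega=\infty$). This rule is increasing in the other spins and in the field. Let
$\sigma(t)$ be the dynamics started from all plus at time $0$, and let
$\sigma(t)\equiv+1$ for $t<0$.

For $z\in\Z^d$ and $k\geq0$, run the test process in $V_z$ on the time interval
$[(k-M)\Delta,(k+1)\Delta]$, using the same clocks, marks and field $h(t)$. Let
$\mathcal F$ be the set of $(z,k)$ for which this test fails. Every finite set $S$ has a
subset of size at least $|S|/(M+1)$ on which $k$ is constant modulo $M+1$, and the
corresponding tests are independent. By \eqref{eq:test},
\[
\P(S\subset\mathcal F)\leq\eps^{|S|/(M+1)}=\eps_0^{|S|}.
\]

Call $(z,k)$ \emph{good} if $\sigma(t)$ is plus at the three sites $v_{O_j}+Lz$ for all
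$t\in[k\Delta,(k+1)\Delta)$. All $(z,k)$ with $k<0$ are good. Let $k\geq0$, and suppose
that every point of $(z,k)+B_i$ is good for some $i$. Then two of the three spins joined
to $r_R+Lz$ by the coupling $b$ are plus during $[(k-M)\Delta,k\Delta)$. So at every site
of $V_z$ and throughout the test, the field exerted by the spins of $\sigma$ outside
$V_z$ is at least the corresponding field in the test process. By monotonicity, $\sigma$
dominates the test process on $V_z$. If moreover $(z,k)\notin\mathcal F$, it follows that
$(z,k)$ is good.

By induction on $k$, the point $(z,k)$ is good whenever $\xi(z,k)=1$. With $o:=v_{O_1}$,
the bound \eqref{eq:toom} gives $\P(\sigma_o(t)=-1)\leq1/4$ for all $t\geq0$, which is the
first inequality in \eqref{eq:main}. Reversing all spins replaces $(h_0,\theta)$ by
$(-h_0,\theta+\pi)$, and this gives the second inequality. The theorem is thus reduced to
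Lemmas \ref{L:real} and \ref{L:amp}.
\end{proof}

\medskip

\begin{proof}[Proof of Lemma \ref{L:real}]
Let $g_x$ be the total field at a site $x$ coming from its neighbours and from the
additional fields. Since $W$ is symmetric, the spin at $x$ flips at rate
$\phi(\sigma_xg_x)$, where
\[
\phi(u):=\E\Big[\frac{1}{1+e^{2(u-HW)}}\Big].
\]
We need the following asymptotics as $H\to\infty$, uniformly for $c$ in a bounded set.
Since $W\leq1$,
\begin{equation}\label{eq:phi1}
\phi(2H+c)=\gamma_H\,e^{-2c}\,(1+o(1)),\qquad \phi(\tfrac52H+c)=O(e^{-H}\gamma_H).
\end{equation}
By \eqref{eq:wave} and bounded convergence,
\begin{equation}\label{eq:phi2}
\phi(\tfrac12H+c)\to p,\qquad \phi(-\tfrac12H+c)\to1-p,\qquad \phi(-2H+c)\to1 .
\end{equation}
Note also that $\phi$ is decreasing.

Call a configuration \emph{aligned} if $\sigma_{r_i}=\sigma_{s_i}=\sigma_{v_i}$ for all
$i$, and denote this common value by $\zeta_i$. In an aligned configuration, by
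\eqref{eq:real},
\[
\sigma_{r_j}g_{r_j}=2H-\tfrac12\log\kappa_j+\zeta_j\Big(\sum_ia_{ij}\zeta_i+f_j\Big),
\]
while $\sigma_xg_x\geq\frac52H-O(1)$ for $x=s_j$ and $x=v_j$. By \eqref{eq:phi1}, the spin at
$r_j$ flips at rate $\gamma_H\lambda_j(1+o(1))$, with $\lambda_j$ as in
\eqref{eq:network}, and the sites $s_j$ and $v_j$ flip at rate $o(\gamma_H)$.

Suppose that $r_j$ has flipped, and say $\zeta_j=+1$; the other case is symmetric. This
starts an \emph{excursion}, which lasts until the configuration is aligned again. Consider
the two states $(-,+,+)$ and $(-,-,+)$ of $(\sigma_{r_j},\sigma_{s_j},\sigma_{v_j})$, with
all other triples aligned. The transitions
\[
\begin{array}{lcl}
(-,+,+)\to(+,+,+), &\qquad& \sigma_xg_x=-2H+O(1),\\[2pt]
(-,+,+)\to(-,-,+), && \sigma_xg_x=\frac12H+O(1),\\[2pt]
(-,-,+)\to(-,+,+), && \sigma_xg_x=-\frac12H+O(1),\\[2pt]
(-,-,+)\to(-,-,-), && \sigma_xg_x=-\frac52H+O(1),
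\end{array}
\]
where $x$ is the site that flips, have limiting rates $1$, $p$, $1-p$ and $1$ by
\eqref{eq:phi2}. Every other site has $\sigma_xg_x\geq2H-O(1)$, and so flips at rate
$O(\gamma_H)=o(1)$. Hence the duration of the excursion is tight, and with probability
tending to $1$ it uses only the four listed transitions. In that case $\sigma_{v_j}$ flips
once if the triple ends in $(-,-,-)$, and does not flip otherwise. The limiting
probability $y$ of ending in $(-,-,-)$ satisfies
\[
y=\frac{p}{1+p}\cdot\frac{1+(1-p)y}{2-p},\qquad\mbox{so that}\qquad y=\frac p2 .
\]

Now measure time in units of $t_H$. From an aligned configuration, excursions of the
triple $j$ start at rate $t_H\gamma_H\lambda_j(1+o(1))=(2/p)\lambda_j(1+o(1))$. These rates
are bounded, so the number of excursions in a bounded interval is tight. Their total
duration therefore tends to $0$ in probability, and with probability tending to $1$ none
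of them contains a jump time of the input fields. By the strong Markov property, the
excursions which reverse the triple $j$ occur at the limiting rate
$(p/2)(2/p)\lambda_j=\lambda_j$. Thus the jump times and the successive states of
$(\sigma_{v_i}(t_H\tau))_{i\in I}$ converge jointly in law to those of $\zeta$, which
proves the lemma.
\end{proof}

\medskip

\begin{proof}[Proof of Lemma \ref{L:amp}]
Let $q:=\tanh(1)\tanh(2b)$ and $\delta:=q/24$. Choose $M\geq2$ such that
\begin{equation}\label{eq:M}
(1+q)\,e^{-2\cosh(1)(M-1)\delta}\leq q/8,
\end{equation}
and write $K:=[(M-1)\delta,(M+1)\delta]$.

We first study the \emph{ideal} amplifier, in which every gate equals the majority of its
inputs at all times. It does not depend on $A$ or on the subdivision. Write $\rho$ for the
spin of the relay and $\mu=(\mu_1,\ldots,\mu_{3^D})$ for the spins of the memory vertices.
Then $\rho$ is an autonomous chain, each $\mu_j$ flips at rate
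$e^{-\mu_j\rho}=\cosh(1)-\mu_j\rho\sinh(1)$, and the three outputs equal the iterated
majority $\Maj(\mu)$. Conditionally on the path of $\rho$, the processes $\mu_j$ are
i.i.d., and their mean $m(\tau)$ solves
\begin{equation}\label{eq:m}
m'=-2\cosh(1)\,m+2\sinh(1)\,\rho,\qquad m(0)=-1 .
\end{equation}
In particular $m\leq\tanh(1)$ and $|m'|\leq2e<6$.

On $[0,M\delta]$ the relay flips at rate $\kappa e^{-2b\rho}$. Therefore
\[
N(\tau):=\rho(\tau)-\rho(0)+2\kappa\cosh(2b)\int_0^\tau\big(\rho(s)-\tanh(2b)\big)\,ds
\]
is a martingale with $\E[N(\tau)^2]\leq4\kappa e^{2b}\tau$. By Doob's inequality, the
integral tends to $0$ in probability as $\kappa\to\infty$, uniformly on $[0,M\delta]$.
Solving \eqref{eq:m} and integrating by parts, we find that
\[
\sup_{\tau\leq M\delta}\Big|m(\tau)-q+(1+q)e^{-2\cosh(1)\tau}\Big|\longrightarrow0
\quad\mbox{in probability.}
\]
By \eqref{eq:M}, we can fix $\kappa$ such that $m\geq3q/4$ on $[(M-1)\delta,M\delta]$ with
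probability at least $1-\eps/4$. Since $|m'|<6$ and $6\delta=q/4$, on this event
\begin{equation}\label{eq:bias}
m(\tau)\geq q/2\qquad\mbox{for all }\tau\in K .
\end{equation}

Condition on a path of $\rho$ for which \eqref{eq:bias} holds. Let $\pi_0:=\frac12-\frac q4$
and $\pi_{k+1}:=3\pi_k^2-2\pi_k^3$. Then $\P(\Maj(\mu(\tau))=-1)\leq\pi_D$ for each
$\tau\in K$. Since $\pi_0<1/2$, we have $\pi_k\to0$, and the bound
$3\pi_{k+1}\leq(3\pi_k)^2$ shows that $3^D\pi_D\to0$. To control all of $K$ at once, note
that $\P(\mu_j(\tau)=-1)\geq(1-\tanh(1))/2>1/10$, so that by independence
\[
\P\big(\Maj(\mu(\tau))=-1\,\big|\,\mu_j(\tau)=-1\big)\leq10\,\pi_D .
\]
The left side is the probability that the majority is $-1$ after $\mu_j$ has been set to
$-1$. As each $\mu_j$ flips at rate at most $e$, the expected number of times in $K$ at
which $\Maj(\mu)$ jumps to $-1$ is at most $3^D\cdot e\cdot2\delta\cdot10\,\pi_D$. We can
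therefore fix $D$ such that
\begin{equation}\label{eq:ideal}
\P\big(\Maj(\mu(\tau))=+1\mbox{ for all }\tau\in K\big)\geq1-\eps/2,
\end{equation}
where the probability is now unconditional.

It remains to compare a fixed subdivision with the ideal amplifier as $A\to\infty$. Call
the relay and the memory vertices \emph{sources}. Their flip rates are bounded
independently of $A$. A gate has an odd number of inputs, so it flips at rate at least
$e^{2A}$ when it disagrees with their majority, and at rate at most $e^{-2A}$ when it
agrees. With probability tending to $1$, no flip of the second kind occurs before time
$(M+1)\delta$.

Initially all gates have their ideal values. Suppose that this is so just before a source
flips, say from minus to plus. The network is acyclic and majority is monotone. So until
the next flip of a source, the gates which flip are among those whose ideal value has
changed, and each of them flips at most once, to plus. All gates reach their new ideal
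values in expected time $O(e^{-2A})$. The number of flips of sources before time
$(M+1)\delta$ is tight, and the rates of the sources differ from those in the ideal
amplifier only during these settling periods. Hence the two systems can be coupled so
that, with probability tending to $1$, the following holds up to time $(M+1)\delta$: the
sources agree, and at each time $\tau$ every gate equals its ideal value at some time in
$[\tau-\delta,\tau]$. On this event and the event in \eqref{eq:ideal}, the three outputs
are plus throughout $[M\delta,(M+1)\delta]$. Taking $A$ large completes the proof.
\end{proof}

\section{Proof of Corollaries \ref{C:dpt} and \ref{C:convex}}

\begin{proof}[Proof of Corollary \ref{C:dpt}]
Start the dynamics from all plus at time $s$. By the graphical construction, its law at
time $t$ decreases stochastically as $s\downarrow-\infty$, and so converges to a limit
$\nu^+_t$. Define $\nu^-_t$ in the same way, starting from all minus. Both families are
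$L\Z^d$-invariant and have period $2\pi/\omega$, and they are transported by the dynamics
because it is Feller.

By monotonicity, $\nu_t^+(\sigma_x)\geq\nu_t^-(\sigma_x)$ for all $x$ and $t$. Since
Theorem \ref{T:main} holds for every phase $\theta$, it also gives
$\nu^+_t(\sigma_o)-\nu^-_t(\sigma_o)\geq1$ for all $t$. Therefore
$Q(\nu^+)-Q(\nu^-)\geq L^{-d}$. If $h_0=0$, then $h(t+\pi/\omega)=-h(t)$, so reversing all
spins maps $\nu^+_t$ to $\nu^-_{t+\pi/\omega}$. This implies $Q(\nu^-)=-Q(\nu^+)$.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{C:convex}]
Apply Theorem \ref{T:main} with $\alpha=1$ and the square wave. For
$(T,h_0,H)=(1,0,H_*)$ and $\omega=\infty$, the generator is
$\frac12(\mathcal L_{H_*}+\mathcal L_{-H_*})$, and it is not ergodic by \eqref{eq:main}.

Now let $h$ be a constant field, and let $\langle\cdot\rangle^{\pm}_{\Lambda,h}$ denote
the Gibbs measure at temperature $1$ in a finite set $\Lambda$ with $\pm$ boundary
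condition. By \cite[Theorem 1.1]{DSS23}, for $x\in\Lambda$,
\[
0\leq\langle\sigma_x\rangle^+_{\Lambda,h}-\langle\sigma_x\rangle^-_{\Lambda,h}
\leq2\langle\sigma_x\rangle^+_{\Lambda,0}.
\]
The right side tends to $0$ as $\Lambda\uparrow\Z^d$, because $T_c(J)<1$. On the other
hand, the dynamics generated by $\mathcal L_h$, from any initial configuration, lies
between the dynamics in $\Lambda$ with minus and with plus boundary and initial
conditions, and these converge to $\langle\cdot\rangle^{-}_{\Lambda,h}$ and
$\langle\cdot\rangle^{+}_{\Lambda,h}$ as $t\to\infty$. Letting $t\to\infty$ and then
$\Lambda\uparrow\Z^d$ shows that $\mathcal L_h$ is ergodic.
\end{proof}

\end{document}
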